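\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\pos}{pos}

\begin{document}
\title[Topological realizations of line arrangements]{Obstructions to topological realizations of dense and sparse line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $(n_k)$-configuration realized by locally flat spheres in $\CP$ satisfies $n\ge k^2+k^{4/3-o(1)}$, improving the bound $n\ge k^2-5$ of Aceto and Golla. We also show that line arrangements in which almost all intersections are double points can fail to be topologically realizable, even when all subarrangements up to a fixed proportion of their size are complex.
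\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

D.~Ruberman and L.~Starkston \cite{RS} asked which combinatorial line arrangements can be realized in $\CP$ when complex lines are replaced by locally flat, smooth or symplectic spheres. Using branched covers, they showed that the projective plane over a finite field has no such realization.

The main test case is that of \emph{$(n_k)$-configurations}. Such a configuration has $n$ points and $n$ lines, with $k$ points on each line and $k$ lines through each point, and two lines share at most one point. Counting gives $n\ge k^2-k+1$. For complex lines, the Szemer\'edi--Trotter theorem of C.~T\'oth \cite{Toth} forces $n$ to be at least a constant times $k^3$. For locally flat spheres, P.~Aceto and M.~Golla \cite{AG} proved $n\ge k^2-5$, which excludes all finite projective planes. Aceto, D.~McCoy and J.~Park \cite{AMP} strengthened this for smooth spheres by Donaldson's diagonalization theorem, a tool that is not available in the topological category.

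Our main result is that the excess $n-k^2$ grows faster than linearly in $k$, with no smoothness assumption.

\begin{theorem}\label{thm:dense}
For all sufficiently large $k$, every topologically realizable $(n_k)$-configuration satisfies
\[
n>k^2+10^{-5}\,\frac{k^{4/3}}{(\log k)^{2/3}} .
\]
\end{theorem}

Obstructions of this kind apply when there are few double points. It is natural to ask whether counting inequalities, imposed on all subarrangements, account for every failure of realizability. The next theorem shows that they do not.

\begin{theorem}\label{thm:sparse}
There are constants $c,C>0$ and, for infinitely many $d$, a combinatorial arrangement $\cA$ of $d$ lines with the following properties.
\begin{enumerate}
\item Each line meets all but at most $C$ of the other lines in double points.
\item Every subarrangement with at most $cd$ lines is realized by complex lines.
\item $\cA$ has no topological realization.
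\end{enumerate}
\end{theorem}

In Section~\ref{sec:example} we add an explicit family of minimal obstructions to symplectic realizability, with $2m+3$ lines for each $m\ge2$.

These results fall short of a full solution of the realization problem. We do not prove a cubic lower bound for topological $(n_k)$-configurations. Nor do we decide whether the topological, smooth and symplectic categories have the same realizable arrangements.

We now outline the proofs. As in \cite{Hir,RS,AG}, a branched double cover gives an inequality for every set $S$ of lines. The inequality is hard to satisfy when most points lie on an even number of lines of $S$ and $S$ has few double points. For Theorem~\ref{thm:dense} we look for a violating set of density about $k^{-2/3}$. We draw $S$ at random and bias the choice by a nonnegative polynomial in the parities of the rows of the incidence matrix. The use of a nonnegative weight with nonnegative Fourier coefficients is borrowed from the linear programming bound for codes \cite{MRRW,NS}.

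For Theorem~\ref{thm:sparse} we attach a sign to each topological realization of the Hesse arrangement. It is a version of the linking invariant of E.~Artal Bartolo, V.~Florens and B.~Guerville-Ball\'e \cite{AFG}. We show that the sign is constant along a chain of overlapping Hesse arrangements. We then close up the chain by complex conjugation, which reverses the sign.

\section{Topological line arrangements}

We fix the definitions, recall the signature formula, and derive the inequality used in Section~\ref{sec:dense}.

\subsection{Realizations}

A \emph{combinatorial line arrangement} is a finite set of \emph{lines} together with a collection of subsets of size at least two, called \emph{points}, such that any two lines belong to exactly one point. The size of a point is its \emph{multiplicity}. Every set of lines inherits the structure of an arrangement, called a \emph{subarrangement}.

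\begin{definition}[cf.\ Ruberman--Starkston \cite{RS}]
A \emph{topological realization} assigns to each line an oriented locally flat $2$-sphere in $\CP$ homologous to a complex line, subject to the following conditions.
\begin{enumerate}
\item Any two of the spheres meet exactly once, and the spheres have exactly the prescribed concurrences.
\item Near each intersection point the spheres are modelled, compatibly with orientations, on distinct complex lines through the origin of $\mathbb C^2$.
\end{enumerate}
The realization is \emph{symplectic} if the spheres are $J$-holomorphic for some almost complex structure $J$ tamed by the Fubini--Study form.
\end{definition}

The local models allow us to blow up intersection points and take strict transforms. By duality, the first homology of the complement of $s\ge1$ of the spheres is generated by their meridians, with the single relation that the meridians sum to zero.

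We regard a point of an $(n_k)$-configuration as the set of $k$ lines through it. The configuration is \emph{topologically realizable} if its $n$ points are among the points of a topologically realizable arrangement on the same $n$ lines. Two lines form a \emph{free pair} if no point of the configuration lies on both. Each line belongs to exactly
\[
\delta=n-1-k(k-1)
\]
free pairs.

\subsection{Branched covers}

We write $e$ for the Euler characteristic and $\sigma$ for the signature.

\begin{proposition}[$G$-signature theorem; {\cite[\S14B]{Wall}}, \cite{Gordon}, see also \cite{RS}]\label{prop:sign}
Let $Y\to X$ be a cyclic cover of prime degree $p$ of a closed oriented topological $4$-manifold, branched along disjoint locally flat spheres $D_1,\dots,D_l$. Then
\[
e(Y)=p\,e(X)-2(p-1)l,\qquad
\sigma(Y)=p\,\sigma(X)-\frac{p^2-1}{3p}\sum_i D_i^2 .
\]
\end{proposition}

For $j\ge1$ put $c(j)=4-j$ if $j$ is even and $c(j)=j-1$ if $j$ is odd. The next lemma follows the double cover arguments of \cite{RS,AG}. We include the proof because we need it for arbitrary multiplicities.

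\begin{lemma}\label{lem:double}
If an arrangement of $s$ lines, with multiplicities $j_p$, is topologically realizable, then $\sum_p c(j_p)\ge-3s$.
\end{lemma}

\begin{proof}
There is nothing to prove for $s\le1$. Suppose first that $s\ge2$ is even. Let $N$ be the number of points and $N'$ the number of points of odd multiplicity. Put $I=\sum j_p$ and $I'=\sum_{j_p\text{ odd}}j_p$.

Blow up all $N$ points. Then blow up the $I'$ points where a line meets the exceptional sphere of a point of odd multiplicity. The resulting manifold $X$ is simply connected, with $b^+(X)=1$ and $b^-(X)=b:=N+I'$. Let $D$ be the union of the strict transforms of the $s$ lines and of these $N'$ exceptional spheres. Its components are disjoint, their squares sum to $s-I-N'-2I'$, and its homology class is even. Let $Y\to X$ be the double cover branched along $D$. Proposition~\ref{prop:sign} gives
\[
e(Y)=2(3+b)-2(s+N'),\qquad \sigma(Y)=2(1-b)-\tfrac12(s-I-N'-2I').
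\]
We have $2b^-(Y)=e(Y)-2+2b_1(Y)-\sigma(Y)$, and pulling back classes shows $b^-(Y)\ge b$. Together these give
\begin{equation}\label{eq:double}
\sum_p c(j_p)=4N-I+2I'-5N'\ \ge\ 3s-4-4b_1(Y).
\end{equation}

The deck involution acts as $-1$ on $H_1(Y;\Q)$. So $b_1(Y)$ is at most the dimension of the first homology of $X\setminus D$ with coefficients in the rational sign local system of the cover. By universal coefficients, this is at most $\dim H_1(X\setminus D;\mathbb F_2)$. The complement of the arrangement is obtained from $X\setminus D$ by removing surfaces, so its first homology $\Z^{s-1}$ surjects onto $H_1(X\setminus D;\Z)$. Hence $b_1(Y)\le s-1$, and \eqref{eq:double} gives $\sum c(j_p)\ge-s$.

If $s$ is odd, delete one line $\ell$. We have $c(1)=0$ and $c(j)\ge c(j-1)-2(j-1)$ for $j\ge2$. The numbers $j_p-1$ for the points on $\ell$ sum to $s-1$. The even case therefore gives $\sum c(j_p)\ge-3(s-1)$.
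\end{proof}

For a set $S$ of lines of an $(n_k)$-configuration, let $f(S)$ be the number of free pairs in $S$, and put
\[
j_p=|S\cap p|,\qquad F(S)=\sum_p(-1)^{j_p}j_p ,
\]
where $p$ runs over the $n$ points of the configuration.

\begin{corollary}\label{cor:F}
In a topologically realizable $(n_k)$-configuration, every set $S$ of lines satisfies $F(S)-2f(S)\le7n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:double} to the subarrangement on $S$. A point $p$ of the configuration contributes $c(j_p)$ if $j_p\ge2$, and $0$ otherwise. In both cases this is at most $4-(-1)^{j_p}j_p$. Any other point, of multiplicity $j$, contributes $c(j)\le j(j-1)$ and accounts for $j(j-1)/2$ free pairs. Thus $-3n\le4n-F(S)+2f(S)$.
\end{proof}

\section{Configurations with few free pairs}\label{sec:dense}

This section is purely combinatorial. We fix an $(n_k)$-configuration, put
\[
\rho=200\,k^{-2/3}(\log k)^{1/3},\qquad q=1-2\rho,
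\]
and assume that
\begin{equation}\label{eq:assume}
\delta\le\rho^{-2}.
\end{equation}
We will find a set of lines violating Corollary~\ref{cor:F}. All estimates are asserted for $k$ larger than an absolute constant. In particular $k^2/2\le n\le2k^2$ and $q^{-2}\le2$. We also use that $\rho^2k\to0$ and $\rho k/\log k\to\infty$.

\subsection{A weight on sets of lines}

Choose $S$ by including each line independently with probability $\rho$. For a set $V$ of lines put $\chi_V=(-1)^{|S\cap V|}$. Let $1_\ell$ be the indicator of the event $\ell\in S$. By independence, $\E[\chi_V]=q^{|V|}$. Also $\E[1_\ell\chi_V]$ equals $\rho q^{|V|}$ if $\ell\notin V$, and $-\rho q^{|V|-1}$ if $\ell\in V$. Consequently
\begin{equation}\label{eq:moment}
\E[j_p\chi_V]=\rho q^{|V|}\Bigl(k-y-\frac yq\Bigr),\qquad y=|V\cap p|.
\end{equation}
In the same way, for $\ell\ne\ell'$,
\begin{equation}\label{eq:pair}
\E[1_\ell1_{\ell'}\chi_V]\le2\rho^2q^{|V|}.
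\end{equation}

For a set $U$ of points, let $\partial U$ be the set of lines containing an odd number of points of $U$. Thus $\partial$ is the incidence matrix modulo $2$, and $\chi_{\partial U}=\prod_{p\in U}\chi_p$.

Put $t=\lceil16\rho^{-1}\log k\rceil$ and $r=\lfloor n/t\rfloor$. Then
\begin{equation}\label{eq:rt}
t\le17\rho^{-1}\log k\le k,\qquad
r\ge\frac n{2t}\ge\frac{\rho k^2}{68\log k}\ge16\rho^{-2}.
\end{equation}
Fix $r$ disjoint sets of $t$ points, which we call \emph{blocks}. A set of points is \emph{admissible} if it lies in the union of the blocks and has at most two points in each block. Define
\[
w=\prod_{\text{blocks }B}\frac12\Bigl(1+t^{-1/2}\sum_{p\in B}\chi_p\Bigr)^2
=\sum_{U\text{ admissible}}t^{-|U|/2}\chi_{\partial U}.
\]
The second expression follows from $\chi_p^2=1$, and the first shows that $w\ge0$. For admissible $U$ put $z(U)=t^{-|U|/2}q^{|\partial U|}$. Then
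\[
Z:=\E[w]=\sum_Uz(U)\ge z(\varnothing)=1.
\]

An admissible set $U$ is \emph{small} if $|\partial U|\le n/16$, and \emph{large} otherwise. A point $p$ is \emph{heavy for $U$} if $|\partial U\cap p|>k/4$.

\begin{lemma}\label{lem:small}
The sum of $z(U)$ over the large sets is at most $\exp(-\rho n/16)$. For a small set there are at most $r/2$ heavy points.
\end{lemma}

\begin{proof}
The coefficients $t^{-|U|/2}$ sum to $((1+\sqrt t)^2/2)^r\le t^r\le\exp(\rho n/16)$. For large $U$ we have $q^{|\partial U|}\le\exp(-\rho n/8)$. This proves the first claim.

Let $U$ be small, and put $v=|\partial U|$ and $x_p=|\partial U\cap p|$. Then $\sum x_p=kv$. Since two lines share at most one point, $\sum x_p(x_p-1)\le v^2$. Using $n-k^2\le\delta$ we get
\[
\sum_p\Bigl(x_p-\frac{kv}n\Bigr)^2\le kv+v^2\,\frac{n-k^2}{n}\le v(k+\delta)\le\frac{k^2(k+\delta)}8 .
\]
Each heavy point contributes at least $(3k/16)^2$ to the left side. So the number of heavy points is at most $4(k+\delta)\le8\rho^{-2}\le r/2$, by \eqref{eq:assume} and \eqref{eq:rt}.
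\end{proof}

\subsection{A set of lines with many even points}

\begin{proposition}\label{prop:mean}
We have $\E[Fw]\ge10nZ$ and $\E[fw]\le nZ$.
\end{proposition}

\begin{proof}
There are $n\delta/2$ free pairs. So \eqref{eq:pair} and \eqref{eq:assume} give $\E[fw]\le n\delta\rho^2Z\le nZ$.

For the other inequality write $\E[Fw]=\sum_{U,p}\tau(U,p)$. Here $U$ is admissible, $p$ is any point of the configuration, and
\[
\tau(U,p)=t^{-|U|/2}\,\E[j_p\chi_p\chi_{\partial U}].
\]
We bound the sum of all negative terms, and then exhibit enough positive ones.

\emph{Negative terms.} Put $x=|\partial U\cap p|$. Applying \eqref{eq:moment} to the symmetric difference $V=\partial U\mathbin{\triangle}p$ gives
\[
\tau(U,p)=\rho\,z(U)\,q^{k-2x}\Bigl(x-\frac{k-x}q\Bigr).
\]
The last factor is at least $-2k$. If it is negative, then $x<k/(1+q)$, so $2x-k\le2\rho k$ and $q^{k-2x}\le q^{-2\rho k}\le2$. Hence $\tau(U,p)\ge-4\rho k\,z(U)$ in all cases. If $p$ is not heavy for $U$, then $q^{k-2x}\le\exp(-\rho k)\le1/k$, and so $\tau(U,p)\ge-2\rho\,z(U)$. By Lemma~\ref{lem:small} and $Z\ge1$, the negative terms sum to at least
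\[
-\rho kZ\Bigl(2r+\frac{2n}k+4n\exp(-\rho n/16)\Bigr)\ge-3\rho krZ .
\]

\emph{Positive terms.} Let $U'$ be small. Let $p$ be a point that is not heavy for $U'$ and such that $U=U'\mathbin{\triangle}\{p\}$ is admissible. Applying \eqref{eq:moment} to $V=\partial U'$, with $y\le k/4$, gives
\[
\tau(U,p)\ge\frac{\rho k}4\,t^{(|U'|-|U|)/2}\,z(U').
\]
Different pairs $(U',p)$ give different pairs $(U,p)$.

At least $r/2$ blocks contain no point that is heavy for $U'$. Consider one of them. If it meets $U'$, take $p$ in the intersection; the power of $t$ above is then $t^{1/2}$. If it misses $U'$, take each of its $t$ points; the power is then $t^{-1/2}$ each time. In both cases the block contributes at least $\rho k\sqrt t\,z(U')/4$. The small sets carry at least half of $Z$ by Lemma~\ref{lem:small}. So the positive terms sum to at least $\rho kr\sqrt t\,Z/16$.

Since $t\to\infty$, the two estimates and \eqref{eq:rt} give
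\[
\frac{\E[Fw]}Z\ge\frac{\rho kr\sqrt t}{32}\ge\frac{\rho kn}{64\sqrt t}
\ge\frac{\rho^{3/2}k\,n}{64\sqrt{17\log k}}=\frac{200^{3/2}}{64\sqrt{17}}\,n>10n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose that \eqref{eq:assume} holds. Then $\E[(F-2f)w]\ge8n\,\E[w]$ by Proposition~\ref{prop:mean}. Since $w\ge0$ and $\E[w]>0$, some set $S$ has $F(S)-2f(S)\ge8n$. By Corollary~\ref{cor:F} the configuration is not topologically realizable. A realizable configuration therefore has
\[
n=k^2-k+1+\delta>k^2-k+\frac{k^{4/3}}{40000\,(\log k)^{2/3}},
\]
which implies the theorem for large $k$.
\end{proof}

\section{Arrangements with few multiple points}

\subsection{The flux through a triangle}

Let $A,B,C$ be three non-concurrent lines of a topological realization. A \emph{balanced weight} for the triangle $(A,B,C)$ is a function $\xi$ from the other lines to $\Z/3$ with two properties. No line of its support passes through a vertex of the triangle. At each point of $A\cup B\cup C$, the weights of the lines through that point sum to zero.

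Summing over the points of $A$ shows that the total weight is zero. So $\xi$ defines a homomorphism to $\Z/3$ from the first homology of the complement of its support, sending each meridian to its weight.

\begin{definition}[cf.\ Artal Bartolo--Florens--Guerville-Ball\'e \cite{AFG}]
The \emph{flux} $\lambda(A,B,C;\xi)\in\Z/3$ is the value of this homomorphism on a loop that avoids the support and runs along $A$, then $B$, then $C$, changing lines at the vertices.
\end{definition}

The homomorphism vanishes on every cycle contained in one side, because it vanishes on a small loop around each puncture of that side. Hence the flux does not depend on the loop. It is additive in $\xi$ and alternating in $A,B,C$.

Suppose that $A_0,A_1,A_2$ are concurrent and that $\xi$ is balanced for each triangle $(A_i,A_{i+1},C)$, $i\in\Z/3$. The three loops can be chosen so that their sum is a cycle in $C$. Therefore
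\begin{equation}\label{eq:cocycle}
\sum_{i\in\Z/3}\lambda(A_i,A_{i+1},C;\xi)=0 .
\end{equation}

A \emph{grid weight} is a balanced weight whose support consists of three lines of weight $1$ through a point $Q$ and three lines of weight $-1$ through a point $R\ne Q$, with $Q$ and $R$ on the same side of the triangle.

\begin{lemma}\label{lem:nonzero}
The flux of a grid weight is nonzero.
\end{lemma}

\begin{proof}
We may assume $Q,R\in C$. The two triples of lines cross in nine points, and by balancedness each of $A$ and $B$ contains three of them. Let $X$ be the blow-up at $Q$, $R$ and the nine crossings, so that $e(X)=14$ and $\sigma(X)=-10$. The six weighted lines become disjoint spheres of square $-3$. Call their union $D$.

The exceptional spheres impose the following relations on the meridians: a meridian from the first triple and one from the second sum to zero, and each triple sums to zero. Thus $\xi$ induces an isomorphism $H_1(X\setminus D;\Z)\cong\Z/3$. Let $Y\to X$ be the associated branched triple cover.

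Let $G=\pi_1(X\setminus D)$ and let $K$ be the kernel of $G\to\Z/3$. The group $G/[K,K]K^3$ is a finite $3$-group with abelianization $\Z/3$, so it is cyclic of order $3$. Hence $H_1(K;\mathbb F_3)=0$, and so $b_1(Y)=0$. Proposition~\ref{prop:sign} gives $e(Y)=18$ and $\sigma(Y)=-14$. It follows that $b^+(Y)=1$.

The strict transforms of $A,B,C$ form a cycle of spheres of squares $-2,-2,-1$, disjoint from $D$. Their sum has square $1$. If the flux were zero, the cover would be trivial over a neighbourhood of this cycle. Then $Y$ would have three pairwise orthogonal classes of square $1$, a contradiction.
\end{proof}

We will use this together with an elementary fact: three nonzero elements of $\Z/3$ with sum zero are equal.

\subsection{The sign of a Hesse arrangement}

Let $\omega=\exp(2\pi i/3)$ and let $u,v,w$ be independent real linear forms. The \emph{Hesse arrangement} $\cH(u,v,w)$ consists of the three lines defined by $u,v,w$ and the nine lines
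\[
\omega^au+\omega^bv+\omega^cw=0,\qquad (a,b,c)\in(\Z/3)^3/\langle(1,1,1)\rangle .
\]
The functions $b-a$, $c-b$ and $a-c$ are grid weights for the triangle $(u,v,w)$. For a topological realization of the combinatorial type of $\cH(u,v,w)$, define its \emph{sign} by
\[
\varepsilon(u,v,w)=\lambda(u,v,w;b-a)\in\{\pm1\}.
\]

\begin{lemma}\label{lem:move}
The sign is invariant under permutations of $u,v,w$. In every topological realization of $\cH(u,v,w)\cup\cH(-v,u-v,w)$ we have
\[
\varepsilon(u,v,w)=\varepsilon(-v,u-v,w).
\]
\end{lemma}

\begin{proof}
The three grid weights sum to zero, so their fluxes are equal by Lemma~\ref{lem:nonzero}. This is invariance under cyclic permutations. Exchanging $u$ and $v$ negates both the loop and the weight, so it also preserves the sign.

For $j=\pm1$ we have $-v+\omega^j(u-v)=\omega^j(u+\omega^jv)$. Hence the weights $b-a$ of the two Hesse arrangements are the same function $\xi$ on the same six lines. The lines $u$, $v$, $u-v$ are concurrent, and $\xi$ is a grid weight for each of the triangles $(u,v,w)$, $(v,u-v,w)$ and $(u-v,u,w)$. Their fluxes are equal by \eqref{eq:cocycle} and Lemma~\ref{lem:nonzero}.
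\end{proof}

\subsection{An infinite chain}

Let $u_0,v_0,w_0$ be the coordinate forms, and let $M$ be the linear map on forms given by
\[
Mu_0=-v_0,\qquad Mv_0=w_0,\qquad Mw_0=u_0-v_0 .
\]
For $i\in\Z$ put $(u_i,v_i,w_i)=(M^iu_0,M^iv_0,M^iw_0)$ and $\cH_i=\cH(u_i,v_i,w_i)$. Then $(u_{i+1},v_{i+1},w_{i+1})=(-v_i,w_i,u_i-v_i)$, so Lemma~\ref{lem:move} applies to $\cH_i\cup\cH_{i+1}$. Let $\cA_\infty=\bigcup_i\cH_i$. Complex conjugation $\kappa$ commutes with $M$ and preserves each $\cH_i$. It fixes the triangle of $\cH_i$ and negates the weight $b-a$.

The characteristic polynomial of $M$ is $x^3+x+1$. It has Galois group $S_3$ over $\Q$ and is irreducible over $\Q(\omega)$. Its roots satisfy $|\alpha_1|<1<|\alpha_2|=|\alpha_3|$. We need two consequences.
\begin{enumerate}
\item[(a)] A nonzero form defined over $\Q(\omega)$ has three nonzero coordinates in an eigenbasis of $M$. The same holds for a nonzero vector and the dual basis. This follows from irreducibility.
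\item[(b)] The map $(a_1,a_2,a_3)\mapsto\prod\alpha_i^{a_i}$ is injective on integer vectors with sum zero. Indeed, its kernel is $S_3$-invariant, so it is zero or of finite index. The latter would make $\alpha_1/\alpha_2$ a root of unity.
\end{enumerate}
In particular, no nonzero power of $M$ fixes a line of $\cA_\infty$. So each line $\ell$ belongs to finitely many $\cH_i$, and we define its \emph{position} $\pos(\ell)$ to be the least such $i$. Then $\pos(M\ell)=\pos(\ell)+1$ and $\pos(\kappa\ell)=\pos(\ell)$. Each position is taken by the same number $\nu$ of lines, with $1\le\nu\le12$.

\begin{proposition}[Unit equation theorem; see \cite{ESS}]\label{prop:unit}
Let $\Gamma\subset\mathbb C^*$ be a finitely generated group. Up to scaling, the equation $x_1+\dots+x_l=0$ has only finitely many solutions in $\Gamma$ in which no proper nonempty subsum vanishes.
\end{proposition}

\begin{lemma}\label{lem:range}
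There is an integer $h\ge1$ such that the positions of any three concurrent lines of $\cA_\infty$ differ by at most $h$, and so do the positions of the lines of any $\cH_i\cup\cH_{i+1}$.
\end{lemma}

\begin{proof}
The second assertion follows from $M$-invariance. For the first, write the three lines as $M^{e_j}\ell_j$ with $\pos(\ell_j)=0$. There are finitely many choices of the $\ell_j$, so we fix them. Let $c_{ji}\neq0$ be their coordinates in an eigenbasis. Concurrence means
\[
\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\prod_{j=1}^3c_{j\pi(j)}\,\alpha_{\pi(j)}^{e_j}=0 .
\]
Apply Proposition~\ref{prop:unit} to a minimal vanishing subsum. The ratio of some two different terms then lies in a fixed finite set. By (b), some difference $e_j-e_{j'}$ with $j\ne j'$ is bounded.

After applying a power of $M$, two of the three lines therefore range over a finite set. So does their intersection point, which is defined over $\Q(\omega)$. Write the third line as $M^e\ell$ with $\pos(\ell)=0$. By (a), it contains the point exactly when $\sum_i\gamma_i\alpha_i^e=0$, for certain nonzero constants $\gamma_1,\gamma_2,\gamma_3$. No proper subsum can vanish here. So $(\alpha_1/\alpha_2)^e$ lies in a finite set, and $e$ is bounded.
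\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $m\ge10h$ and $g=\kappa M^m$. We define an arrangement $\cA_m$ whose lines are the $d=\nu m$ orbits of $g$ on $\cA_\infty$. Its points of multiplicity at least three are the images of those of $\cA_\infty$. All remaining pairs of lines are double points.

We check that this is an arrangement. Suppose that the images of two such points share two lines. After applying a power of $g$ to one of them, the points themselves share the first line. Their representatives of the second line then have positions differing by at most $2h<m$, so these representatives coincide. Hence the two points are equal.

Property (1) holds with $C=12(2h+1)$ by Lemma~\ref{lem:range}.

The same lemma shows that a set of lines of $\cA_\infty$ whose positions differ by less than $m-h$ maps isomorphically onto a subarrangement of $\cA_m$. The positions modulo $m$ of fewer than $\lfloor m/h\rfloor$ lines miss $h$ consecutive residues. Such a subarrangement therefore lifts isomorphically to the complex arrangement $\cA_\infty$. This proves (2) with $c=1/(24h)$.

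Suppose that $\cA_m$ has a topological realization. It induces a realization of each $\cH_i\cup\cH_{i+1}$. Lemma~\ref{lem:move} then gives
\[
\varepsilon(u_m,v_m,w_m)=\varepsilon(u_0,v_0,w_0).
\]
However, for $\ell\in\cH_0$ the lines $M^m\ell$ and $\kappa\ell$ are represented by the same sphere. The two signs are thus computed from the same oriented triangle with opposite weights. So they are opposite, and hence zero. This contradicts Lemma~\ref{lem:nonzero} and proves (3).
\end{proof}

\begin{remark}
A subarrangement of $\cA_m$ either is complex, or has at least a constant times $d^2$ double points and only $O(d)$ other points, all of bounded multiplicity. So for large $m$, neither Lemma~\ref{lem:double} nor Hirzebruch's inequality \cite{Hir} excludes any subarrangement of $\cA_m$.
\end{remark}

\section{An example}\label{sec:example}

For $m\ge2$, let $\cR_m$ have the $2m+3$ lines $A,B,C$ and $H_i,V_i$ for $i\in\Z/m$. Its points of multiplicity at least three are
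\begin{gather*}
P=\{A,B,C\},\qquad Q=\{C\}\cup\{H_i\}_i,\qquad R=\{C\}\cup\{V_i\}_i,\\
x_i=\{A,V_i,H_i\},\qquad y_i=\{B,V_i,H_{i+1}\}.
\end{gather*}
For prime $m$ these are dual to the Reid geometries of matroid theory, and $\cR_2$ is the Fano plane. The proof below uses Brouwer's theorem on plane homeomorphisms, a familiar tool in the theory of four-dimensional compact projective planes \cite{CPP}.

\begin{proposition}
The arrangement $\cR_m$ has no symplectic realization. Every proper subarrangement is realized by complex lines.
\end{proposition}

\begin{proof}
Suppose that the lines are $J$-holomorphic. By Gromov \cite{Gromov} (see also \cite{Sik}), two distinct points lie on a unique $J$-line, two distinct $J$-lines meet exactly once, and both operations are continuous. Let $\varphi\colon A\to A$ be the projection from $R$ onto $B$ followed by the projection from $Q$ onto $A$. Each projection is a homeomorphism. It has degree one, because $A$ and $B$ are homologous in the complement of its centre.

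We have $\varphi(P)=P$ and $\varphi(x_i)=x_{i+1}$. An orientation-preserving homeomorphism of the plane with a periodic point has a fixed point \cite{Br}. So $\varphi$ fixes a point $x\in A\setminus\{P\}$. Let $y\ne x$ be its projection to $B$. The $J$-line through $x$ and $y$ contains both $Q$ and $R$, so it is $C$. This forces $x=P$, a contradiction.

For the second assertion we use affine coordinates $(X,Y)$. If $C$ is deleted, let $\zeta$ be a primitive $m$-th root of unity and take
\[
V_i\colon X=\zeta^i,\qquad H_i\colon Y=\zeta^i,\qquad A\colon Y=X,\qquad B\colon Y=\zeta X .
\]
Up to symmetry, the other cases are the deletion of $B$ and the deletion of $H_0$. For these, let $C$ be the line at infinity, take
\[
V_i\colon X=i,\qquad H_i\colon Y=i\quad(0\le i<m),\qquad A\colon Y=X,\qquad B\colon Y=X+1,
\]
and omit the deleted line.
\end{proof}

We do not know whether $\cR_m$ has a smooth or topological realization for large $m$.

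\end{document}
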